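\documentclass{amsart}
\usepackage{amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\cent#1#2{{\bf C}_{#1}(#2)}
\def\nor#1#2{{\bf N}_{#1}(#2)}
\def\Z#1{{\bf Z}(#1)}
\def\Fit#1{{\bf F}(#1)}
\def\Op#1#2{{\bf O}_{#1}(#2)}

\begin{document}

\title[Disconnected $p$-regular class graphs]{Finite groups with a disconnected graph of $p$-regular class sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma_p(G)$ be the common divisor graph on the sizes of the non-central $p$-regular conjugacy classes of a finite group $G$. We prove that $G$ is soluble whenever $\Gamma_p(G)$ is disconnected, answering a question of Camina et al. We also settle the case left open by Beltr\'an and Felipe in their description of the $p$-complements of such groups. These are always quasi-Frobenius if and only if no power of $p$ has the form $(\ell^r-1)/(\ell-1)$, with $\ell$ a prime power and $r$ an odd prime not dividing $\ell$. For $p=7$ there is a counterexample of order $5376$.
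\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $G$ be a finite group and let $p$ be a prime. An element of $G$ is \emph{\textbf{$p$-regular}} if its order is coprime to $p$. The vertices of the graph $\Gamma_p(G)$ are the sizes of the non-central conjugacy classes of $p$-regular elements, and two distinct vertices are adjacent when they are not coprime. A group $H$ is \emph{\textbf{quasi-Frobenius}} if $H/\Z H$ is a Frobenius group; the preimages in $H$ of the Frobenius kernel and complements are then called the kernel and the complements of $H$.

When $p$ does not divide $|G|$, all class sizes take part. In that case Bertram, Herzog and Mann~\cite{BHM} proved that the graph is disconnected precisely when $G$ is quasi-Frobenius with abelian kernel and complements; see also Kazarin~\cite{Kaz}. The $p$-regular version of this theorem was investigated, for $p$-soluble groups, by Beltr\'an and Felipe~\cite{BF1,BF2}. Suppose that $\Gamma_p(G)$ is disconnected and let $\Delta$ be the component containing the largest vertex. If $p$ divides no vertex of $\Delta$, then $G$ is $p$-nilpotent and its $p$-complement is quasi-Frobenius with abelian kernel and complements. If $p$ divides some vertex of $\Delta$, they showed that $G$ is still soluble, and they recovered the quasi-Frobenius structure provided that at least three primes divide vertices of $\Delta$. To our knowledge, it has remained unknown whether this proviso can be dropped.

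More recently, Camina, Mar\'oti, Pacifici, Parker, Rekv\'enyi, Saunders, Sotomayor, Tracey and van Beek~\cite{C+} removed the $p$-solubility hypothesis from the first of these results. They record as an open question whether $G$ must be soluble when $p$ divides a vertex of $\Delta$, see~\cite[Section~4]{C+}.

Our main theorem deals with both problems.

\begin{theorem}\label{main}
Let $G$ be a finite group and let $p$ be a prime such that $\Gamma_p(G)$ is disconnected. Then $G$ is soluble. Moreover, if $H$ is a $p$-complement of $G$, then exactly one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{A} $H$ is quasi-Frobenius with abelian kernel and complements.
\item\label{B} $H$ is not quasi-Frobenius, and there are primes $q,r$, with $p,q,r$ distinct and $r$ odd, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $(\ell^r-1)/(\ell-1)$ is a power of $p$, for some power $\ell$ of $q$;
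\item one component of $\Gamma_p(G)$ is the single vertex $r$, and the primes dividing the other vertices are $p$ and $q$;
\item $G/\Z G$ is a $\{p,q,r\}$-group, and the centre of a Sylow $q$-subgroup is normal in $G$ and has centralizer of index $r$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The arithmetic condition in~\ref{B} is sufficient as well as necessary.

\begin{theorem}\label{examples}
Let $\ell$ be a power of a prime $q$, let $r\ne q$ be an odd prime, and suppose that $(\ell^r-1)/(\ell-1)$ is a power of a prime $p$. Then there is a group $G$ of order
$$r\,\ell^{r^2-1}\,\frac{\ell^r-1}{\ell-1}$$
such that $\Gamma_p(G)$ is disconnected and the $p$-complements of $G$ are not quasi-Frobenius.
\end{theorem}

Together, the two theorems tell us for which primes the conclusion of Bertram, Herzog and Mann survives.

\begin{corollary}\label{cor}
For a prime $p$, the following are equivalent.
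\begin{enumerate}
\item Every finite group $G$ with $\Gamma_p(G)$ disconnected has a quasi-Frobenius $p$-complement.
\item No power of $p$ equals $(\ell^r-1)/(\ell-1)$, with $\ell$ a prime power and $r$ an odd prime not dividing $\ell$.
\end{enumerate}
\end{corollary}

In~\ref{B} the prime $r$ divides $p-1$, by Lemma~\ref{arith}. Hence the statements in Corollary~\ref{cor} hold for $p=2$ and for the Fermat primes. They fail for all Mersenne primes larger than $3$, for $p=11$ since $11^2=(3^5-1)/2$, and for $p=73=(8^3-1)/7$.

We briefly describe the proof. Two classes $x^G$ and $y^G$ of coprime sizes give a factorization $G=\cent Gx\cent Gy$. Such factorizations do not occur in simple groups, by the solution of Szep's conjecture due to Fisman and Arad~\cite{FA}, and they were studied in almost simple groups by Gill, Giudici and Spiga~\cite{GGS}. From these results, it is deduced in~\cite{C+} that $xy$ is $p$-regular when $x$ and $y$ are. This is the only point where we depend on the Classification of the Finite Simple Groups.

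As in~\cite{BHM,BF1,BF2}, the classes whose sizes lie outside $\Delta$ generate an abelian normal subgroup $M$. Studying the action of $G$ on $[M,G]$, we find that at most one prime other than $p$ divides both $|G:M|$ and a vertex of $\Delta$. Solubility then follows from Burnside's theorem on classes of prime power size. When such a prime $q$ exists, we transfer the action on $[M,G]$ to a $q$-chief factor of $G/M$ in which every vector is fixed by a Hall subgroup. This action turns out to involve a one-dimensional semilinear group, and primitive prime divisors give the conditions in~\ref{B}.

\subsection{Notation}
All groups are finite. We write $\Fit G$ for the Fitting subgroup of $G$. If $\rho$ is a set of primes, $\Op\rho G$ is the largest normal $\rho$-subgroup of $G$ and, for $N$ nilpotent, $N_\rho$ is the Hall $\rho$-subgroup of $N$. For an integer $n$ and a prime $r$, $n_r$ is the $r$-part of $n$. A \emph{\textbf{$q$-chief factor}} is a chief factor of $q$-power order. We put $[x,g]=x^{-1}x^g$ and $[x,G]=\langle [x,g]\mid g\in G\rangle$, which is a normal subgroup of $G$. Hall's theorems and the basic facts on coprime action are used freely.

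\subsection{Structure of the paper}
Section~\ref{sec:prelim} contains the preliminary lemmas. In Section~\ref{sec:soluble} we prove solubility and we isolate the configuration in which~\ref{A} can fail. Section~\ref{sec:modules} is a self-contained lemma on modules. It is applied in Section~\ref{sec:exceptional}, where the proof of Theorem~\ref{main} is completed. Theorem~\ref{examples} is proved in Section~\ref{sec:examples}.

\section{Preliminary remarks}\label{sec:prelim}

The first lemma is standard.

\begin{lemma}\label{basic}
Let $x,y\in G$ and let $N\unlhd G$.
\begin{enumerate}
\item\label{basic1} Both $|N:\cent Nx|$ and $|(xN)^{G/N}|$ divide $|x^G|$. In particular, if $|x^G|$ is a $\rho'$-number, then $x$ centralizes every normal $\rho$-subgroup of $G$.
\item\label{basic2} If $|x^G|$ and $|y^G|$ are coprime, then $x^Gy^G=(xy)^G$, and $|(xy)^G|$ divides $|x^G||y^G|$.
\end{enumerate}
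\end{lemma}

For~\eqref{basic2}, note that $G=\cent Gx\cent Gy$. Thus $G$ is transitive on $x^G\times y^G$, and the stabilizer of $(x,y)$ centralizes $xy$.

The next result is due to Lu and Zhang~\cite{LZ} for $p$-soluble groups.

\begin{theorem}[{\cite[Theorem~D]{C+}}]\label{product}
If $x$ and $y$ are $p$-regular elements of a finite group $G$ and $|x^G|,|y^G|$ are coprime, then $xy$ is $p$-regular.
\end{theorem}

The following lemma is also well known.

\begin{lemma}\label{hall}
Let $G$ be soluble, let $\rho$ be a set of primes and let $U$ be a Hall $\rho$-subgroup of $G$. If every $\rho$-element has class size a $\rho'$-number, then $U$ is abelian and $\Op{\rho'}GU\unlhd G$.
\end{lemma}
\begin{proof}
The hypothesis passes to quotients, so we may assume $\Op{\rho'}G=1$. Then $\Op\rho G$ contains its centralizer. By Lemma~\ref{basic}, every $\rho$-element centralizes $\Op\rho G$. Hence $U=\Op\rho G$ and $U$ is abelian.
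\end{proof}

Let $\Phi_d$ denote the $d$th cyclotomic polynomial. By Zsigmondy's theorem~\cite{Zs}, if $q$ is a prime, $d\geqslant 3$ and $(q,d)\ne(2,6)$, then $\Phi_d(q)$ has a \emph{\textbf{primitive prime divisor}}, that is, a prime divisor modulo which $q$ has order $d$.

\begin{lemma}\label{arith}
Let $p,q,r$ be distinct primes with $r$ odd, let $n>1$ be a power of $r$ and let $\ell=q^f$ with $f\geqslant1$. If $(\ell^n-1)/(\ell-1)$ is a power of $p$, then $n=r$ and the order of $q$ modulo $p$ is a power of $r$ larger than $1$. In particular, $r$ is determined by $p$ and $q$, and $r$ divides $p-1$.
\end{lemma}
\begin{proof}
Let $d$ be a divisor of $fn$ that does not divide $f$. Then $r$ divides $d$, and $\Phi_d(q)$ divides $(\ell^n-1)/(\ell-1)$. If $(q,d)=(2,6)$, then $r=3$ and $p=\Phi_6(2)=3$, a contradiction. So $\Phi_d(q)$ has a primitive prime divisor, which must be $p$. Therefore $d$ is the order of $q$ modulo $p$. Both $d=fn$ and $d=f_rr$ are admissible choices, so $fn=f_rr$, and the lemma follows.
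\end{proof}

\section{Solubility and the quasi-Frobenius case}\label{sec:soluble}

In this section and in Section~\ref{sec:exceptional}, $G$ is a group with $\Gamma_p(G)$ disconnected, and $\Delta$ is the component containing the largest vertex. A non-central $p$-regular element is \emph{\textbf{large}} if its class size lies in $\Delta$, and \emph{\textbf{small}} otherwise. Let $\tau$ be the set of primes dividing the class size of some large element, and let $\sigma$ be the corresponding set for small elements. The sets $\sigma$ and $\tau$ are non-empty and disjoint.

Let $M$ be the subgroup generated by the small elements and the central $p$-regular elements, and put
$$D:=[M,G]=\prod_{x\text{ small}}[x,G].$$
The next lemma refines an argument from~\cite{BHM} and~\cite{BF2}.

\begin{lemma}\label{structure}
The following hold.
\begin{enumerate}
\item\label{s1} $D$ is a non-trivial $\tau$-group and, for every large $y$, the class $y^G$ is a union of cosets of $D$.
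\item\label{s2} $M$ is an abelian normal $p'$-subgroup of $G$, and $M_{\tau'}\leqslant \Z G$.
\item\label{s3} A $p$-regular element is large if and only if it is not in $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x$ be small and let $y$ be large. By Lemma~\ref{basic} and Theorem~\ref{product}, $x^Gy^G$ is a $p$-regular class. Its size is at least $\max\{|x^G|,|y^G|\}$ and divides $|x^G||y^G|$. Being a vertex of $\Gamma_p(G)$, this size is a $\sigma$-number or a $\tau$-number. Hence it equals $\max\{|x^G|,|y^G|\}$.

Suppose $|y^G|>|x^G|$. Then $x^gy^G=x^Gy^G=xy^G$ for every $g\in G$, and so $[x,G]y^G=y^G$. Thus $[x,G]$ is a $\tau$-group, and it is contained in $[y,G]$. Choosing $y$ with $|y^G|$ maximal, we see that $[x,G]$ is a $\tau$-group for every small $x$. If we had $|y^G|<|x^G|$ for some large $y$ and some small $x$, then by symmetry $[y,G]$ would be a non-trivial $\sigma$-subgroup of $[x,G]$, which is impossible. Therefore $[x,G]y^G=y^G$ for all small $x$ and all large $y$, and~\eqref{s1} follows.

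Small elements centralize every normal $\tau$-subgroup of $G$. Hence $D\leqslant\Z M$. As $M/D$ is central in $G/D$, the group $M$ is nilpotent. It is generated by $p$-regular elements, so it is a $p'$-group. Moreover $M_\tau\leqslant \Z M$ and $[M_{\tau'},G]\leqslant M_{\tau'}\cap D=1$. This proves~\eqref{s2}.

For~\eqref{s3}, we must show that no $m\in M$ is large. Suppose that $m$ is. Then $mD\subseteq m^G\subseteq mD$, so $|m^G|=|D|$. Let $s$ be a prime dividing $|D|$ and let $S$ be a Sylow $s$-subgroup of $G$. Since $s\notin\sigma$, every small $x$ has a conjugate centralized by $S$, and this conjugate lies in $xD$. Thus $M=\cent MSD$. So $S$ centralizes an element of $mD=m^G$, and $s$ does not divide $|m^G|=|D|$, a contradiction.
\end{proof}

\begin{lemma}\label{fpf}
Let $s$ be a prime and let $y\in G\setminus M$ have order coprime to $p$ and to $s$. Then $\cent{D_s}y=1$.
\end{lemma}
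\begin{proof}
Let $d\in\cent{D_s}y$. By Lemma~\ref{structure}, $dy$ is conjugate to $y$, so its order is coprime to $s$. Hence $d=1$.
\end{proof}

\begin{lemma}\label{dichotomy}
One of the following holds.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item\label{I} $G/M$ is a $(\sigma\cup\{p\})$-group.
\item\label{II} There is a prime $q\in\tau\setminus\{p\}$ such that $D$ is a $q$-group, $q$ divides $|G:M|$, and $G/M$ is a $(\sigma\cup\{p,q\})$-group.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that a prime $q\notin\sigma\cup\{p\}$ divides $|G:M|$, and let $Q$ be a Sylow $q$-subgroup of $G$. Let $s$ be a prime dividing $|D|$. The class sizes of the elements of $D_s$ are $\sigma$-numbers, so $\cent{D_s}Q\ne1$. Lemma~\ref{fpf}, applied to an element of $Q\setminus M$, yields $s=q$. So $D$ is a non-trivial $q$-group. This determines $q$ and shows that $q\in\tau$.
\end{proof}

\begin{proposition}\label{soluble}
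$G$ is soluble.
\end{proposition}
\begin{proof}
Otherwise $G$ has a non-abelian composition factor $T=K/L$ with $M\leqslant L$. Each non-trivial $p$-regular element $t\in T$ is the image of a $p$-regular element $y\in K\setminus M$. The element $y$ is large and, by repeated use of Lemma~\ref{basic}, $|t^T|$ divides $|y^G|$. Thus $|t^T|$ is a $\tau$-number dividing $|G:M|$.

If~\ref{II} holds and $q$ divides $|T|$, take $t\neq1$ in the centre of a Sylow $q$-subgroup of $T$. In all other cases, take any non-trivial $p$-regular $t\in T$. By Lemma~\ref{dichotomy}, $|t^T|$ is a power of $p$. This contradicts Burnside's theorem that no non-identity class of a non-abelian simple group has prime power size~\cite[Theorem~3.9]{Isa}.
\end{proof}

Let $H$ be a $p$-complement of $G$, let $\rho:=\sigma\setminus\{p\}$ and let $U$ be a Hall $\rho$-subgroup of $H$. By Lemma~\ref{structure}, every $\rho$-element is central or large. So Lemmas~\ref{hall} and~\ref{fpf} give
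\begin{equation}\label{eq:U}
U\text{ is abelian},\quad U\cap M\leqslant\Z G,\quad \cent Du=1\text{ for all }u\in U\setminus M.
\end{equation}

\begin{proposition}\label{caseI}
If~\ref{I} holds, then $H$ is quasi-Frobenius with abelian kernel and complements.
\end{proposition}
\begin{proof}
Here $H=MU$, and $U\nleq M$ because large elements exist. Put $Y:=\cent MU$. As $U$ acts coprimely on $M_\tau$ and centralizes $M_{\tau'}$, we have $M=[M,U]Y=DY$. By~\eqref{eq:U}, $M=D\times Y$ and $U\cap M\leqslant Y\leqslant\Z H$. Again by~\eqref{eq:U}, $H/Y$ is a Frobenius group with kernel $M/Y\cong D$ and complement $UY/Y$. In particular $Y=\Z H$. Both $M$ and $UY$ are abelian.
\end{proof}

\section{Modules in which every vector is fixed by a Sylow subgroup}\label{sec:modules}

Soluble linear groups whose orbit sizes are coprime to a given prime have been studied in much greater generality, see~\cite[Sections~9 and~10]{MW}. We only need a coprime case, for which we give a direct proof.

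\begin{lemma}\label{module}
Let $p,q,r$ be distinct primes and let $S=P\rtimes R$, where $|R|=r$ and $P=[P,R]$ is a $p$-group. Let $W$ be a faithful irreducible $\mathbb F_qS$-module in which every vector is fixed by a conjugate of $R$. Then $r$ is odd, and $P$ is cyclic and irreducible on $W$.
\end{lemma}
\begin{proof}
We have $S=\cent SwP$ for every $w\in W$. So every $P$-submodule is an $S$-submodule, and $P$ is irreducible.

Suppose $r=2$. As $q$ is odd, the involution of $R$ sends some non-zero vector $w$ to $-w$. Then $\cent Sw$ has even order and has index $2$ in the stabilizer of $\{w,-w\}$. This contradicts $|S|_2=2$. So $r$ is odd.

We claim that $W$ is primitive. Otherwise $W=W_1\oplus\cdots\oplus W_e$ with $e>1$, where $S$ permutes the summands primitively. The group $P$ is transitive on the summands, because it is irreducible. Let $\bar P$ be the permutation group that it induces. Then $\Z{\bar P}$ is a non-trivial abelian normal subgroup of a primitive group, so it is regular and self-centralizing. Hence $\bar P$ is abelian and regular. From $\bar P=[\bar P,R]$ we get $\cent{\bar P}R=1$, so each conjugate of $R$ fixes at most one summand. Now take non-zero vectors $w_1\in W_1$ and $w_2\in W_2$. A conjugate of $R$ fixing $w_1+w_2$ preserves $\{W_1,W_2\}$ and, having odd order, fixes both summands. This contradiction proves the claim.

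By Clifford's theorem, every abelian normal subgroup of $S$ acts homogeneously on $W$ and is therefore cyclic. Its automorphism group is abelian, so it is centralized by $P\leqslant S'$. Thus every characteristic abelian subgroup of $P$ is cyclic and central. It remains to prove that $P$ is abelian, so assume that it is not.

By a theorem of P.~Hall~\cite[Theorem~5.4.9]{Gor}, $P$ is the central product of an extraspecial or trivial group and a group $T$, where $T$ is cyclic or is a $2$-group of maximal class of order at least $16$. In the latter case $P'=T'$ would be cyclic and non-central, which is excluded. Hence $P=EZ$, where $Z:=\Z P$ is cyclic and $E$ is extraspecial of order $p^{1+2m}$ with $m\geqslant1$. Each faithful linear character of $Z$ lies under a unique irreducible character of $P$, and this has degree $p^m$.

Let $F$ be the subalgebra of $\mathrm{End}(W)$ generated by $Z$. It is a field with $|F|>|Z|\geqslant p$, and $\dim_FW=kp^m$ for some $k\geqslant 1$. Since $W$ is the union of the conjugates of $\cent WR$, we have
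\begin{equation}\label{eq:cover}
|W:\cent WR|\leqslant|P:\cent PR|.
\end{equation}

\smallskip
\noindent\textsc{Suppose that $R$ does not centralize $Z$.} Then $r$ divides $p-1$, so $p\geqslant7$. Moreover $ZR$ is a Frobenius group and $\cent WZ=0$. By~\cite[Theorem~15.16]{Isa}, $|\cent WR|=|W|^{1/r}$. Now~\eqref{eq:cover} gives the contradiction
$$|P|\geqslant|W|^{2/3}>|Z|^{2p^m/3}\geqslant|Z|^{2m+1}\geqslant|Z|p^{2m}=|P|.$$

\smallskip
\noindent\textsc{Suppose that $R$ centralizes $Z$.} As $P/Z$ is abelian and $P=[P,R]$, the group $R$ acts fixed-point-freely on $P/Z$. So $\cent PR=Z$ and $r$ divides $p^{2m}-1$. Also, $W$ is an $FS$-module. Since $q$ does not divide $|S|$, its Brauer character is an ordinary character. As $S/P$ is cyclic, this character is a sum of $k$ irreducible characters $\chi$, each extending a faithful irreducible character of $P$.

In a representation affording $\chi$, the images of a transversal of $Z$ in $P$ form a basis of the full matrix algebra. An element $1\ne t\in R$ permutes the lines spanned by these matrices and fixes only the line of scalars. Hence $|\chi(t)|^2=1$. It follows that $\dim_F\cent WR\leqslant k(p^m+r-1)/r$. Writing $c$ for the codimension of $\cent WR$ over $F$, and using~\eqref{eq:cover}, we obtain
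$$c\geqslant\frac{r-1}{r}\,(p^m-1)\qquad\text{and}\qquad|F|^c\leqslant p^{2m}.$$
These inequalities are incompatible:
\begin{itemize}
\item if $p$ is odd, then $p^m\geqslant5$ because the odd prime $r$ divides $p^{2m}-1$; so $c\geqslant\frac23(p^m-1)\geqslant2m$, while $|F|>p$;
\item if $p=2$ and $r=3$, then $c\geqslant\lceil\frac23(2^m-1)\rceil\geqslant m$, while $|F|\geqslant q\geqslant5$;
\item if $p=2$ and $r\geqslant5$, then $m\geqslant2$ and $c\geqslant\lceil\frac45(2^m-1)\rceil\geqslant3m/2$, while $|F|^{3/2}\geqslant3^{3/2}>4$.\qedhere
\end{itemize}
\end{proof}

\section{The exceptional case and the proof of Theorem~\ref{main}}\label{sec:exceptional}

We keep the notation of Section~\ref{sec:soluble} and we assume that~\ref{II} holds. Thus $G$ is soluble and $D$ is a $q$-group. Since $[M_{q'},G]\leqslant M_{q'}\cap D=1$, we have $M_{q'}\leqslant\Z G$. Put $C:=\cent GM$ and let $V$ be a Hall $\sigma$-subgroup of $G$. Every large element is centralized by a conjugate of $V$. On the other hand, $V$ centralizes no small element, and hence $V\nleq C$.

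\begin{lemma}\label{qinC}
$\Fit{G/C}$ is a $\sigma$-group, and $C$ contains every $q$-element of $G$.
\end{lemma}
\begin{proof}
Let $s\notin\sigma$ be a prime. Each element of $M$ is centralized by a Sylow $s$-subgroup of $G$, and hence by $\Op s{G/C}$. So $\Op s{G/C}=1$, and $\Fit{G/C}$ is a $\sigma$-group. A $q$-element outside $M$ is large, so by Lemma~\ref{basic} its image in $G/C$ centralizes $\Fit{G/C}$. This image then lies in $\Fit{G/C}$, and it is trivial because $q\notin\sigma$.
\end{proof}

The next lemma transfers the action of $V$ from $D$ to the chief factors above $M$.

\begin{lemma}\label{transfer}
If $v\in V$ centralizes every $q$-chief factor of $G/M$, then $v\in C$.
\end{lemma}
\begin{proof}
Since $q$ divides $|G:M|$, there is a large $q$-element $y$, and we may choose it to be centralized by $V$. Let $E:=\{g\in G\mid[y,g]\in D\}$. This is a subgroup containing $V$ and $M$. As $yD\subseteq y^G$, the group $E$ acts transitively on $yD$ by conjugation. As $|yD|$ is a power of $q$, a Sylow $q$-subgroup of $E$ is also transitive. By Lemma~\ref{qinC}, $E_0:=E\cap C$ is transitive on $yD$. So the map
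$$\theta:E_0\to D,\qquad g\mapsto[y,g],$$
is surjective. It is a homomorphism because $E_0$ centralizes $D$, and it commutes with the action of $V$ because $V$ centralizes $y$. Its kernel contains $M$, because $y\in C$.

Let $M=G_0<G_1<\cdots<G_e=G$ be part of a chief series of $G$, and put $D_i:=\theta(E_0\cap G_i)$. Then $D_0=1$ and $D_e=D$. The factor $D_i/D_{i-1}$ is $V$-isomorphic to a section of $G_i/G_{i-1}$, and it is trivial unless $G_i/G_{i-1}$ is a $q$-group. So $v$ centralizes every $D_i/D_{i-1}$. It also centralizes $M_q/D$ and $M_{q'}$. As $v$ is a $q'$-element, it centralizes $M$.
\end{proof}

\begin{lemma}\label{vectors}
Every vector of a $q$-chief factor of $G/M$ is fixed by a conjugate of $V$. Moreover, $p\notin\sigma$.
\end{lemma}
\begin{proof}
A non-zero vector is the image of a $q$-element outside $M$, and such an element is large. This gives the first assertion.

Since $V\nleq C$, Lemma~\ref{transfer} provides a $q$-chief factor $W$ of $G/M$ with $S:=G/\cent GW\ne1$. We have $\Op qS=1$ by irreducibility. By the first assertion, $\Op sS$ fixes every vector for $s\in\sigma$, so $\Op sS=1$. Now $S$ is a quotient of $G/M$, so it is a $(\sigma\cup\{p,q\})$-group. As $\Fit S\ne1$, we deduce $p\notin\sigma$.
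\end{proof}

In particular $\rho=\sigma$, and we may take $V=U$. By~\eqref{eq:U}, the abelian group $U/(U\cap M)$ acts fixed-point-freely on $D$. Therefore the Hall $\sigma$-subgroup $UM/M$ of $G/M$ is cyclic. Its order is divisible by every prime in $\sigma$, because the class sizes of small elements divide $|G:M|$.

\begin{proposition}\label{key}
Let $r\in\sigma$ and put $n:=|G:M|_r$. Then $r$ is odd, $p\in\tau$, and $(\ell^n-1)/(\ell-1)$ is a power of $p$ for some power $\ell>1$ of $q$.
\end{proposition}
\begin{proof}
Let $u\in U$ be such that $uM$ has order $r$. By~\eqref{eq:U}, $u\notin C$. By Lemma~\ref{transfer}, $u$ acts non-trivially on some $q$-chief factor $W$ of $G/M$. Choose such a $W$ with $|\cent GW|$ as large as possible. Let $S:=G/\cent GW$, let $\bar U$ be the image of $U$ in $S$, and let $R$ be the image of $\langle u\rangle$. Then $|R|=r$. The Sylow $r$-subgroups of $G/M$ are cyclic, so they act faithfully on $W$, and $|S|_r=n$.

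\smallskip
\noindent\textsc{Step 1: the normal closure of $R$.} A $q$-chief factor of $S$ is also a $q$-chief factor of $G/M$. It is centralized by $\Fit S\ne1$, so its centralizer in $G$ properly contains $\cent GW$. By the choice of $W$, it is centralized by $R$. The intersection of the centralizers of the $q$-chief factors of $S$ is $\Op{q',q}S$, see~\cite[VI.5.4]{Hup}. Hence $R\leqslant\Op{q'}S$.

Let $K:=\Op{\sigma'}S$, which is a $\{p,q\}$-group. By Lemma~\ref{hall}, $K\bar U\unlhd S$ and, as $\bar U$ is cyclic, $KR\unlhd S$. So the normal closure $S_0$ of $R$ in $S$ lies in $KR\cap\Op{q'}S$. Thus $S_0=P\rtimes R$ for some normal $p$-subgroup $P$ of $S$. Since $R$ is a Sylow subgroup of $S_0$, all its $S$-conjugates are $S_0$-conjugates. Therefore $P=[P,R]$ and, by Lemma~\ref{vectors}, every vector of $W$ is fixed by an $S_0$-conjugate of $R$. In particular $P\ne1$, so $\cent PR\neq P$. By Lemma~\ref{basic}, $p$ divides $|u^G|$, and so $p\in\tau$.

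Let $W_1$ be an irreducible $S_0$-submodule of $W$. By Clifford's theorem $S_0$ acts non-trivially on $W_1$, and hence so does every conjugate of $R$. We apply Lemma~\ref{module} to $S_0/\cent{S_0}{W_1}$. It shows that $r$ is odd and that $P$ induces a cyclic irreducible group on $W_1$.

\smallskip
\noindent\textsc{Step 2: a semilinear group.} Let $X$ be the group induced on $W_1$ by the stabilizer $N$ of $W_1$ in $S$. If $0\ne w\in W_1$, then $w$ generates $W_1$ as an $S_0$-module, so $\cent Sw\leqslant N$. By Lemma~\ref{vectors}, $N$ contains a Hall $\sigma$-subgroup of $S$, and every vector of $W_1$ is fixed by a Hall $\sigma$-subgroup of $X$. A Sylow $r$-subgroup of $N$ is cyclic of order $n$ and contains a conjugate of $R$, so it acts faithfully on $W_1$. Thus $|X|_r=n$.

The image of $P$ is a cyclic irreducible normal subgroup of $X$. By~\cite[II.3.11]{Hup}, we may identify $W_1$ with a field $\mathbb F$ in such a way that $X\leqslant\Gamma\mathrm L_1(\mathbb F)$. Put $X_0:=X\cap\mathrm{GL}_1(\mathbb F)$. Then $X_0$ is a cyclic $q'$-group acting semiregularly on the non-zero vectors, and $X/X_0$ is cyclic. The Hall $\sigma$-subgroup of $X_0$ is normal in $X$, so it fixes every vector and is trivial. Hence $X_0$ is a $p$-group. If $R_1$ is a Sylow $r$-subgroup of $X$, then $X_0R_1\unlhd X$. So the number of Sylow $r$-subgroups of $X$ is a power of $p$.

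The stabilizer in $X$ of a non-zero vector embeds in $X/X_0$, so it contains exactly one Sylow $r$-subgroup of $X$. The Sylow $r$-subgroup fixing $1\in\mathbb F$ is a group of $n$ field automorphisms. It therefore fixes exactly $\ell$ vectors, where $\ell^n=|\mathbb F|$, and the same is true of its conjugates. Counting non-zero vectors, we see that $X$ has $(\ell^n-1)/(\ell-1)$ Sylow $r$-subgroups.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}$]
By Proposition~\ref{soluble}, $G$ is soluble. Conclusions~\ref{A} and~\ref{B} exclude each other, and~\ref{I} implies~\ref{A} by Proposition~\ref{caseI}. So we assume~\ref{II} and we prove~\ref{B}.

By Proposition~\ref{key} and Lemma~\ref{arith}, $\sigma$ consists of a single odd prime $r$, with $|G:M|_r=r$ and $r<p$, and~(i) holds. Every small element then has class size $r$. As $M_{q'}\leqslant\Z G$, the quotient $G/\Z G$ is a $\{p,q,r\}$-group. Hence $\tau=\{p,q\}$, and~(ii) holds.

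By Lemma~\ref{qinC}, $G/C$ is a non-trivial $\{p,r\}$-group whose Fitting subgroup has order $r$. So $|G:C|$ divides $r(r-1)$ and, since $p>r$, we get $|G:C|=r$. Let $Q$ be a Sylow $q$-subgroup of $G$. Then $M_q\leqslant\Z Q$, because $Q\leqslant C$. The elements of $Q\setminus M$ have class size divisible by $|D|$, so they are not in $\Z Q$. Thus $\Z Q=M_q$ is normal in $G$, and its centralizer is $C$. This proves~(iii).

Finally, let $y$ be a large $q$-element centralized by $U$ and let $u\in U\setminus M$. All $p$-complements are conjugate, so we may assume that $H$ contains $\langle y\rangle U$. Now $y\notin\Z H$ because $q$ divides $|y^G|$, and $u\notin\Z H$ by~\eqref{eq:U}. So the $\{q,r\}$-group $H/\Z H$ contains an element of order divisible by $qr$. In a Frobenius $\{q,r\}$-group every element has prime power order. Hence $H$ is not quasi-Frobenius.
\end{proof}

\section{Proof of Theorem~\ref{examples}}\label{sec:examples}

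Our examples are modelled on the multiplicative group of a division algebra of degree $r$ over a local field. The commutator calculation below is a familiar one in that setting, see~\cite{Riehm}.

Let $\ell,p,q,r$ be as in Theorem~\ref{examples} and put $N:=(\ell^r-1)/(\ell-1)$. Clearly $p\ne q$. If $p=r$, then $\ell\equiv\ell^r\equiv1\pmod r$, so $N\equiv r\pmod{r^2}$ and $N=r$, which is absurd. Thus $p\ne r$. As $N\equiv r\pmod{\ell-1}$, the prime $p$ does not divide $\ell-1$.

Let $E:=\mathbb F_{\ell^r}$, let $P$ be the subgroup of order $N$ of $E^\times$, and let $E_0$ be the kernel of the trace from $E$ to $\mathbb F_\ell$. Since $p\nmid\ell-1$ and $r\ne q$, we have
\begin{equation}\label{eq:split}
E^\times=\mathbb F_\ell^\times\times P\qquad\text{and}\qquad E=\mathbb F_\ell\oplus E_0.
\end{equation}
For $1\leqslant i<r$, the automorphism $c\mapsto c^{\ell^i}$ of $E$ has fixed field $\mathbb F_\ell$. Hence $b\mapsto b^{1-\ell^i}$ is a bijection of $P$, and $c\mapsto c^{\ell^i}-c$ maps $E$ onto $E_0$.

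Consider the ring
$$\mathcal A:=E\oplus Et\oplus\cdots\oplus Et^r,\qquad ta=a^\ell t\ \ (a\in E),\qquad t^{r+1}=0,$$
and its ideal $J:=Et\oplus\cdots\oplus Et^r$. The group $P$ acts on $\mathcal A$ by conjugation, with
$$b(at^i)b^{-1}=ab^{1-\ell^i}t^i.$$
Let $\phi$ be the automorphism of $\mathcal A$, of order $r$, that raises each coefficient to the $\ell$th power. Then $P\rtimes\langle\phi\rangle$ acts on the $q$-group $1+J$ and centralizes its central subgroup $1+\mathbb F_\ell t^r$. Define
$$Q:=(1+J)/(1+\mathbb F_\ell t^r),\qquad G:=Q\rtimes(P\rtimes\langle\phi\rangle),$$
and let $M\cong E/\mathbb F_\ell$ be the image of $1+Et^r$ in $Q$. We have $|G|=r\ell^{r^2-1}N$, as required.

The subgroup $QP$ has index $r$ in $G$ and centralizes $M$. By~\eqref{eq:split}, $\cent M\phi=1$. So every non-trivial element of $M$ has class size $r$.

We claim that every $p$-regular element $g\notin M$ has class size coprime to $r$. This is clear if $r$ divides the order of $g$, because $|G|_r=r$. Otherwise $g\in Q\setminus M$, and $g$ is the image of an element
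$$y=1+at^i+a_{i+1}t^{i+1}+\cdots+a_rt^r,\qquad 1\leqslant i<r,\quad a\ne0.$$
Conjugating by an element of $P$ and using~\eqref{eq:split}, we may assume $a\in\mathbb F_\ell^\times$. Let $i<m\leqslant r$, let $c\in E$ and put $z:=1+ct^{m-i}$. Then
\begin{equation}\label{eq:comm}
z^{-1}yz=y+z^{-1}(yz-zy)\equiv y+a(c^{\ell^i}-c)t^m\pmod{J^{m+1}}.
\end{equation}
So we can add any element of $E_0$ to the coefficient of $t^m$ without changing the earlier coefficients. By~\eqref{eq:split}, we can make this coefficient lie in $\mathbb F_\ell$. Doing so for $m=i+1,\ldots,r$ in turn, we obtain a conjugate of $y$ with all its coefficients in $\mathbb F_\ell$. This conjugate is fixed by $\phi$, and the claim follows.

Therefore $r$ is an isolated vertex of $\Gamma_p(G)$. It is not the only vertex, since $\phi$ is a non-central $p$-regular element outside $M$. Hence $\Gamma_p(G)$ is disconnected.

Taking $i=1$ and $m=2<r$ in~\eqref{eq:comm}, we see that $Q$ is non-abelian. A quasi-Frobenius group with abelian kernel and complements has abelian Sylow subgroups, so Theorem~\ref{main}\ref{A} fails for $G$. Thus Theorem~\ref{main}\ref{B} holds, and the $p$-complements of $G$ are not quasi-Frobenius. This proves Theorem~\ref{examples}, and with it Corollary~\ref{cor}.\qed

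\begin{remark}
For $\ell=2$ and $r=3$ we obtain $p=7$ and $|G|=2^8\cdot7\cdot3=5376$. The components of $\Gamma_7(G)$ are $\{3\}$ and $\{28,112,448\}$.
\end{remark}

\begin{remark}
Theorem~\ref{product} is proved in~\cite{C+} for $\pi$-regular elements, where $\pi$ is an arbitrary set of primes. The solubility statement in Theorem~\ref{main} does not extend to that generality. Indeed, let $\pi$ be the set of odd primes and let $G=2^2.\mathrm{Sz}(8).3$. The three involutions of the normal subgroup $2^2$ form a class. By~\cite{ATLAS}, each of the three non-trivial classes of $2$-elements of $\mathrm{Sz}(8)$ lifts to a single class of $G$. So the non-trivial $\pi$-regular classes have sizes $3$, $1820$ and $7280$, and the corresponding graph is disconnected.
\end{remark}

\end{document}
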